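\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks]{hyperref}
\newcommand{\Min}{M_{\rm in}}
\newcommand{\Mout}{M_{\rm out}}

\begin{document}

\title{Exact resonant Raman spectra of phonon-dressed polaritons:
two-sided bounds at any coupling and temperature, and the breakdown of the generalized master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vibrating molecule in a plasmonic gap can couple strongly to the cavity mode and to its phonons at once. Its Raman spectrum is usually obtained from a master equation whose error is unknown. We give a theory of the spontaneous resonant Raman spectrum with a controlled error for any cavity coupling, vibronic coupling, bath strength and temperature, and with no Born, Markov or regression approximation for the phonons. We prove that the stationary spectrum of the driven system equals that of a single scattering state, up to a relative correction linear in the laser power apart from logarithms. For any trial state, the error of the scattered wave is \emph{equal} to a computable residual. This gives convergent upper and lower bounds on the emission in every frequency window, and a maximum principle for the Raman yield. We then show that the dressed-state generalized master equation fails at lowest order in the dephasing bath. For gold-dimer parameters and weak driving, it overestimates the upper-to-lower polariton ratio eighteenfold at room temperature. At the full bath strength and zero temperature, the bath-induced yield exceeds $3.7\%$, where that equation gives $2.0\%$.
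\end{abstract}
\maketitle

\section{Introduction}

Raman spectroscopy measures the energy that a photon leaves behind in a molecule. In a nanometer metal gap the signal of one molecule can be detected, and its electronic transition can hybridize with the gap plasmon~\cite{Chikkaraddy}. These developments have joined surface-enhanced Raman scattering (SERS) to optomechanics~\cite{Roelli,Schmidt} and to cavity QED. The theory is difficult because the cavity coupling $g$, the cavity loss $\kappa$, the vibronic coupling and the width of the phonon spectrum can all be near $100$~meV.

Most studies of resonant SERS use a standard master equation (SME) with local dissipators~\cite{Neuman2019,Neuman2020,Martinez}. Hughes, Settineri, Savasta and Nori~\cite{Hughes} replaced it by a generalized master equation (GME)~\cite{Settineri}, in which each bath acts on the dressed states. Their numerical spectra show phonon-dressed polaritons and a bath-induced asymmetry that the SME misses. The comparison takes the GME as the reference, which leaves open how accurate the GME is.

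Later approaches improve on it in several ways. The drive can be included in the dressing~\cite{Akbari}. The regression formula, long known to be unreliable for thermal baths~\cite{Talkner,Ford}, can be corrected perturbatively~\cite{McCutcheon,Bundgaard2026}. There are also self-consistent and lowest-order diagrammatic theories~\cite{Ying,Liu}. Nonperturbative numerical and semianalytical methods exist for cavity spectra and for pulse scattering~\cite{Morreau,Bundgaard2021,Garbellini,Pulse}, and their accuracy is assessed by convergence tests. The general error bounds known to us grow with the evolution time~\cite{Mascherpa,Trivedi} or require weak coupling~\cite{Agerskov}, so they do not control a stationary spectrum at strong coupling. Exact one-photon solutions are known for the optomechanical cavity~\cite{Liao} and for a vibrating emitter without a cavity~\cite{Das}. In both cases a displacement diagonalizes the phonon coupling, which it no longer does when exciton and cavity hybridize.

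Here we obtain the resonant Raman spectrum of the hybrid system with rigorous error bounds at arbitrary couplings and temperature. The main tool is an identity: the error of the scattered wave equals the residual of the trial state used to compute it. Bounding scattering amplitudes by residuals is an idea that goes back to Kato~\cite{Kato}, and it was recently developed for potential scattering by Lawrence and Yamauchi~\cite{Lawrence}. In the present problem it gives an equality for a thermal continuum with infinitely many open channels. We connect this solution to the driven nonlinear system at infinite time, and use it to show that the GME predicts the wrong polariton asymmetry and the wrong Raman yield.

\section{Theory}

We use the Huang-Rhys model of Ref.~\onlinecite{Hughes} in the frame of the laser ($\hbar=k_B=1$),
\begin{equation}
H=\Delta_c a^\dagger a+(\Delta_x+V)P+g(\sigma^+a+a^\dagger\sigma^-)+\Omega(a+a^\dagger)+L,
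\label{eq:H}
\end{equation}
where $P=\sigma^+\sigma^-$, $\Delta_{c,x}=\omega_{c,x}-\omega_L$ and $g>0$. The cavity decays at a rate $\kappa>0$ into a flat vacuum reservoir~\cite{Gardiner}. The vibration, its damping bath and the dephasing bath together form one harmonic environment, with spectral density $J(\nu)=-J(-\nu)$. We represent its thermal state as the vacuum $\ket0$ of modes of both signs of frequency~\cite{Araki,Tamascelli}:
\begin{equation}
L=\int d\nu\,\nu\,\beta_\nu^\dagger\beta_\nu,\qquad
V=\int d\nu\sqrt{W(\nu)}\,(\beta_\nu+\beta^\dagger_\nu),\qquad
W(\nu)=\frac{J(\nu)}{1-e^{-\nu/T}} .
\end{equation}
The value of $L$ is the energy given to the phonons, that is, the Raman shift $\nu=\omega_L-\omega$. With $C(t)=\int d\nu\,W(\nu)e^{-i\nu t}$, our only assumptions are
\begin{equation}
\int d\nu\,|\nu|^jW(\nu)<\infty\quad(j=0,1,\dots),\qquad
\Lambda\equiv\int_{-\infty}^\infty dt\,|C(t)|<\infty .
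\label{eq:assume}
\end{equation}
They hold at every $T\ge0$ for Ohmic baths and damped vibrations with a smooth, rapidly decaying cutoff. No coupling is assumed small.

Let $\Psi$ be the initial state, with no photons, the molecule in its ground state and the phonons in $\ket0$. The Heisenberg operators define vectors $A(t)=a(t)\Psi$ and $X(t)=\sigma^-(t)\Psi$. The optical input noise annihilates $\Psi$, so at any drive
\begin{equation}
i\dot A=z(0)A+gX+\Omega\Psi,\qquad
i\dot X=[\Delta_x+V(t)]X+g[1-2P(t)]A,
\label{eq:AX}
\end{equation}
where $z(\nu)=\nu+\Delta_c-i\kappa/2$. The output field, normalized to the incident flux $\Omega^2/\kappa$, gives the vector $o(t)=\Psi-i\kappa A(t)/\Omega$. We define the stationary spectrum $p_\Omega$ by
\begin{equation}
\int e^{i\nu\theta}p_\Omega(d\nu)=\lim_{t_1\to\infty}\frac1{t_1}\int_0^{t_1}dt\,\braket{o(t)|o(t+\theta)} .
\label{eq:spec}
\end{equation}
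The limit exists along subsequences, and our statements hold for each such limit. Thus $p_\Omega(E)$ is the fraction of photons whose shift lies in the set $E$. Away from the elastic line its density is $\kappa^2S_c(\omega_L-\nu)/\pi\Omega^2$, with $S_c$ the cavity spectrum of Ref.~\onlinecite{Hughes}.

Our results involve two operators on the phonon space,
\begin{equation}
\Min=z(L)H_x-g^2,\qquad \Mout=z(L)^\dagger H_x-g^2,\qquad H_x=L+\Delta_x+V .
\end{equation}
We apply them to the space $\mathcal D$ of vectors for which every moment of $\mathcal N=\int d\nu\,(1+|\nu|/g)\beta^\dagger_\nu\beta_\nu$ is finite. Throughout, $K$ and $\alpha$ denote positive constants that may depend on the model but not on the drive.

\medskip\noindent\emph{Result 1 (exact spectrum).} There is a unique $x_*\in\mathcal D$ with $\Min x_*=\ket0$. Put $\psi=\Mout x_*$ and $p(E)=\|1_E(L)\psi\|^2$, where $1_E$ is the indicator function of $E$. Then, for $0<\Omega\le g/2$,
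\begin{equation}
\sup_E|p_\Omega(E)-p(E)|\le K(\Omega/g)^2\ln^4(g/\Omega).
\label{eq:R1}
\end{equation}
On the anti-Stokes side, for all $w>0$,
\begin{equation}
p\big((-\infty,-w)\big)\le Ke^{-w/T},
\label{eq:blue}
\end{equation}
and this weight is zero at $T=0$.

\medskip\noindent\emph{Result 2 (error identity).} For every trial vector $x\in\mathcal D$,
\begin{equation}
\|\Mout x-\psi\|=\big\|\Min x-\ket0\big\|\equiv\varepsilon(x).
\label{eq:identity}
\end{equation}
Hence the trial spectrum $p_x(E)=\|1_E(L)\Mout x\|^2$ satisfies
\begin{equation}
\Big|\sqrt{p(E)}-\sqrt{p_x(E)}\Big|\le\varepsilon(x)\qquad\text{for every }E.
\label{eq:R2}
\end{equation}
The infimum of $\varepsilon$ over vectors with at most $n$ phonons is at most $K\exp(-\alpha n^{1/4})$.

\medskip\noindent\emph{Result 3 (maximum principle).} The total Raman yield $Y=1-|\braket{0|\psi}|^2$ is
\begin{equation}
Y=\max\left\{\frac{|\bra0\Min y\rangle|^2}{\|\Mout y\|^2}\ :\ 0\ne y\in\mathcal D,\ \ \bra0\Mout y\rangle=0\right\}.
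\label{eq:R3}
\end{equation}

The vector $\psi$ collects the Kramers-Heisenberg amplitudes~\cite{KH} to all orders in $V$ and $g$. Note that in Eq.~\eqref{eq:R1} the infinite-time limit is taken first, at fixed drive. Equation~\eqref{eq:R2} contains no unknown constant and holds for arbitrarily narrow windows. If $x$ is a sum of products of one-phonon wave functions, $\varepsilon^2$ is a quadratic function of the coefficients, built from one-dimensional integrals. Minimizing it is a linear least-squares problem whose minimum is the error of the answer. A trial state from any other method can be tested in the same way.

To prove the identity, let $x\in\mathcal D$ and put $\phi_1=(L+\Delta_c)H_xx-g^2x$ and $\phi_2=H_xx$. Then $\Min x=\phi_1-i\kappa\phi_2/2$ and $\Mout x=\phi_1+i\kappa\phi_2/2$. The overlap
\[
\braket{\phi_2|\phi_1}=\braket{\phi_2|L+\Delta_c|\phi_2}-g^2\braket{x|H_x|x}
\]
is real, so
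\begin{equation}
\|\Min x\|=\|\Mout x\| .
\label{eq:flux}
\end{equation}
Physically, every trial vector is an exact scattering solution for some incident wave, and photon flux is conserved. Applying Eq.~\eqref{eq:flux} to $x-x_*$ gives Eq.~\eqref{eq:identity}, and the triangle inequality gives Eq.~\eqref{eq:R2}. Uniqueness also follows: $\Min x=0$ implies $\Mout x=0$, hence $H_xx=0$ and $x=0$.

For Result 3, polarization of Eq.~\eqref{eq:flux} gives $\braket{\Min y|0}=\braket{\Mout y|\psi}$. If $\Mout y$ is orthogonal to $\ket0$, the right side has modulus at most $\|\Mout y\|\sqrt Y$. Complex conjugation of the phonon wave functions exchanges $\Min$ and $\Mout$. With $r=\braket{0|\psi}$, the vector $y=x_*-r\bar x_*$ therefore has $\Mout y=\psi-r\ket0$ and $\bra0\Min y\rangle=Y$. It attains the maximum when $Y>0$, and every admissible $y$ does when $Y=0$.

The existence of $x_*$, the convergence rate, and Eqs.~\eqref{eq:R1} and \eqref{eq:blue} are proved in the Appendix.

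\section{Results}

\subsection{System parameters}

We use the gold-dimer values of Ref.~\onlinecite{Hughes}, with $\kappa=100$~meV. The spectral density is $J=J_\phi+J_m$, where
\begin{equation}
J_\phi(\nu)=\eta\,\nu\,e^{-\nu^2/\omega_{\rm cut}^2},\qquad
J_m(\nu)\propto\frac{\nu\,e^{-\nu^2/\omega_D^2}}{(\omega_m^2-\nu^2)^2+\gamma_m^2\nu^2},\qquad
\int_0^\infty d\nu\,J_m=d_0^2\omega_m^2 .
\end{equation}
Here $\omega_{\rm cut}=160$~meV, and the dephasing rate $2\pi\eta T=10$~meV at $300$~K fixes $\eta=0.0616$. The density $J_m$ describes a vibration with Ohmic damping $\gamma_m$~\cite{Garg}, to which we add a fixed high-frequency cutoff $\omega_D$.

We take the photon reservoir to be flat both in the exact theory and in the GME. Its Ohmic slope in Ref.~\onlinecite{Hughes} is a correction of order $g/\omega_c$, like the counter-rotating terms omitted there. All numbers below are values of the displayed formulas; no simulation is involved.

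\subsection{Polariton asymmetry and Raman yield with $g>\omega_m$}

Consider first weak phonon coupling, and define $D(\nu)=z(\nu)(\nu+\Delta_x)-g^2$. The trial vector
\[
x=\frac1{D(0)}\Big[1-\int d\nu\,\frac{z(\nu)\sqrt{W(\nu)}}{D(\nu)}\beta_\nu^\dagger\Big]\ket0
\]
cancels the one-phonon part of the residual, so $\varepsilon$ is of first order in $W$. By Eq.~\eqref{eq:R2}, the inelastic spectrum to first order in $W$ has the familiar double-resonance form (compare Ref.~\onlinecite{Liu}),
\begin{equation}
p(\nu)=\frac{\kappa^2g^4\,W(\nu)}{|D(0)|^2|D(\nu)|^2}
\ \longrightarrow\ \frac{\kappa^2\,W(\nu)}{|D(\nu)|^2}\quad\text{for }\omega_L=\omega_c=\omega_x .
\label{eq:first}
\end{equation}
For the rest of this subsection we keep this resonance condition. Reference~\onlinecite{Hughes} traces the asymmetry at $g=\kappa=5\omega_m$ mainly to the dephasing bath, so we isolate that bath by setting $d_0=0$.

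The GME can then be solved at weak drive. Let $\ket c$ and $\ket x$ be the photon and exciton states, and let $\ket\pm=(\ket x\pm\ket c)/\sqrt2$. On these states the dephasing dissipator of Ref.~\onlinecite{Hughes} has the jump operators
\begin{equation}
\ell_\pm=\tfrac12\sqrt{2\pi W(\pm2g)}\,\ket\mp\bra\pm,\qquad \ell_0=\tfrac12\sqrt{2\pi W(0)} .
\end{equation}
Put $h=g(\ket c\bra x+\ket x\bra c)-\frac{i\kappa}2\ket c\bra c-\frac i2\sum_j\ell_j^\dagger\ell_j$. To leading order in $\Omega$ the coherent amplitude is $\varphi=-\Omega h^{-1}\ket c$. The one-excitation block of the density matrix is $\rho_1=\varphi\varphi^\dagger+\delta\rho$, where
\[
i(h\,\delta\rho-\delta\rho\,h^\dagger)=Q\equiv\sum_j\ell_j\rho_1\ell_j^\dagger .
\]
The regression formula gives the connected correlation $\braket{c|\delta\rho\,e^{ih^\dagger\theta}|c}$, and hence
\begin{equation}
p_{\rm GME}(\nu)=\frac{\kappa^2}{2\pi\Omega^2}\braket{c|(\nu+h)^{-1}Q\,(\nu+h^\dagger)^{-1}|c} .
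\label{eq:GME}
\end{equation}
At $\eta=0$ we have $\varphi=-(\Omega/g)\ket x$ and $\braket{c|(\nu+h)^{-1}|\pm}=-(g\mp\nu)/\sqrt2D(\nu)$. To first order in $\eta$, therefore,
\begin{equation}
p_{\rm GME}(\nu)=\frac{\kappa^2}{|D(\nu)|^2}\,
\frac{W(2g)(g+\nu)^2+W(-2g)(g-\nu)^2+4g^2W(0)}{16g^2}.
\label{eq:GMEfirst}
\end{equation}

Equations~\eqref{eq:first} and \eqref{eq:GMEfirst} differ at the order that the GME is meant to capture. A photon scattered from the laser to the lower polariton gives the energy $g$ to the bath. The GME instead treats the virtually excited upper polariton as a real population, and samples the bath at the polariton gap $2g$. The ratio of the emission at the upper and lower polariton frequencies is
\begin{equation}
\frac{p(-g)}{p(g)}=e^{-g/T},\qquad
\frac{p_{\rm GME}(-g)}{p_{\rm GME}(g)}=\frac{W(-2g)+W(0)}{W(2g)+W(0)} .
\label{eq:ratio}
\end{equation}
For $g=100$~meV at $300$~K these are $0.021$ and $0.38$. At $4$~K the GME underestimates the emission at the lower polariton by the factor $4W(g)/[W(2g)+W(0)]=6.4$. Since $\eta$ cancels from these ratios, a weaker bath does not reduce the error.

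Result 3 allows a comparison with no expansion in $\eta$. For a real function $f$, put $m=\int d\nu\,Wf$ and
\[
y=\Big[\frac{i\kappa m}{2g^2}+\int d\nu\,f(\nu)\sqrt{W(\nu)}\,\beta_\nu^\dagger\Big]\ket0 .
\]
Then $\bra0\Mout y\rangle=0$ and $|\bra0\Min y\rangle|=\kappa|m|$, so $Y\ge\kappa^2m^2/\|\Mout y\|^2$. Adding the one- and two-phonon parts gives
\begin{align}
\|\Mout y\|^2={}&\int d\nu\,W|D|^2f^2+\frac{\kappa^2m^2}2+\frac{\kappa^2m^2}{4g^4}\int d\nu\,W|z|^2\nonumber\\
&+\iint d\nu\,d\nu'\,W(\nu)W(\nu')\,|z(\nu+\nu')|^2f(\nu')\,[f(\nu)+f(\nu')] .
\end{align}
Take $T=0$ and units $g=\kappa=1$, so that $W=\eta\nu e^{-s\nu^2}$ for $\nu>0$, with $s=25/64$. The choice $f=e^{-(1-s)\nu^2}$ makes every integral Gaussian. With $q=2-s$,
\begin{align}
\frac1Y&\le\frac2\eta\Big(\frac2{q^3}-\frac7{4q^2}+\frac1q\Big)+\frac12+\frac\eta8\Big(\frac1{s^2}+\frac1{4s}\Big)+I(s,q)+I(1,1),\\
I(s,q)&=\frac1{sq}\Big(\frac1s+\frac1q+\frac\pi{2\sqrt{sq}}+\frac14\Big).\nonumber
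\end{align}
At $\eta=0.0616$ the five terms are at most $13.82$, $0.50$, $0.06$, $8.61$ and $3.83$. In the GME the elastic amplitude is $1+i\braket{c|h^{-1}|c}$ to all orders in $\eta$, and photon flux is conserved. With $\delta=\pi W(2g)/8=0.0101$, we obtain
\begin{equation}
Y>0.037,\qquad Y_{\rm GME}=\frac{8\delta}{(2+\delta)^2+16\delta^2}=0.020 .
\end{equation}
At the published bath strength, the GME thus misses more than $45\%$ of the bath-induced Raman light.

One defect of the GME can be shown at strong drive as well. Equation~\eqref{eq:AX} gives $[i\partial_t-z(0)]o=-z(0)^*\Psi-i\kappa gX/\Omega$, and $\|X\|\le1$. For every drive and every phonon environment, it follows that
\begin{equation}
\int|z(\nu)|^2\,p_\Omega(d\nu)\le\big(|z(0)|+\kappa g/\Omega\big)^2 .
\label{eq:moment}
\end{equation}
In contrast, Eq.~\eqref{eq:GME} has a tail proportional to $\braket{c|Q|c}/\nu^2$. Its coefficient is positive because $\rho_1\ge\varphi\varphi^\dagger$ and $\braket{+|\varphi}\ne0$. Fix any truncation of the dressed ladder for which the undriven GME has a unique steady state, as it does for small $\eta$. The tail coefficient is then a rational function of $\Omega$, and we have just seen that it is not identically zero. The GME spectrum therefore violates Eq.~\eqref{eq:moment} at all but finitely many drive strengths.

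Dressing with the drive~\cite{Akbari} changes the rates in Eq.~\eqref{eq:GMEfirst} and may reduce the error. It cannot remove it entirely. Any time-independent master equation on finitely many levels gives a rational spectral density through the regression formula, and a nonzero rational density cannot obey Eq.~\eqref{eq:blue}.

\subsection{Raman overtones and bath-induced resonances with $\omega_m>g$}

The second regime of Ref.~\onlinecite{Hughes} has $d_0$ up to $0.9$, so the vibration must be kept to all orders. We take $T=0$ and allow any $d_0$, $g$ and detunings. Let $\lambda=d_0\omega_m$, and let $\varrho=J_m/\lambda^2$ on $\nu>0$ be the normalized vibrational line shape. Use separate modes for the two parts of $J$, and let $b^\dagger$ create the vibrational wave packet $\sqrt\varrho$. Then $V=\lambda(b+b^\dagger)+V_\phi$.

On the number states of $b$, define
\begin{equation}
G(\nu)=\big[d(\nu+\omega_mb^\dagger b)+\lambda(b+b^\dagger)\big]^{-1},\qquad
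d(\nu)=\nu+\Delta_x-\frac{g^2}{z(\nu)} .
\end{equation}
The operator in brackets is a bounded perturbation of a displaced oscillator, so its spectrum is discrete. It is invertible because ${\rm Im}\,d<0$. The cavity enters only on the diagonal, and the inverse is a scalar continued fraction of the kind used for the Holstein polaron~\cite{Ciuchi}:
\begin{equation}
G_{k0}(\nu)=(-\lambda)^k\sqrt{k!}\,\prod_{j=0}^kF_j,\qquad
F_j=\frac1{d(\nu+j\omega_m)-(j+1)\lambda^2F_{j+1}} .
\end{equation}
We choose the trial vector
\[
x=\frac1{z(0)}\Big[1-\int_0^\infty d\nu\sqrt{J_\phi(\nu)}\,G(\nu)\,\beta^\dagger_{\phi,\nu}\Big]G(0)\ket0 .
\]
The norm of $G(\nu)$ is bounded for $\nu\ge0$, and $b+b^\dagger$ is of lower order than $b^\dagger b$. Hence $G(\nu)$ preserves the finiteness of all moments of $b^\dagger b$, uniformly in $\nu\ge0$, and $x\in\mathcal D$.

The second and fourth moments of $\varrho$ about $\omega_m$ are $O(\gamma_m)$. Replacing the vibrational part of $L$ by $\omega_mb^\dagger b$ therefore changes $\Min x$ and $\Mout x$ by $O(\sqrt{\gamma_m})$. After this replacement, the only residual comes from $V_\phi$ acting on the integral term, and it is $O(\eta)$. The outgoing wave follows from $\Mout=z^{-1}(z^\dagger\Min+i\kappa g^2)$. Equation~\eqref{eq:identity} then gives
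\begin{equation}
\sup_E\Big|\sqrt{p(E)}-\sqrt{\tilde p(E)}\Big|=O\big(\eta+\sqrt{\gamma_m/\omega_m}\big),\qquad
\tilde p=\sum_{k\ge0}\varrho^{*k}*\big(|r_k|^2\delta_0+w_k\big),
\end{equation}
where $\delta_0$ is the unit mass at $\nu=0$, $\varrho^{*k}$ is the $k$-fold convolution, and
\begin{equation}
r_k=\delta_{k0}\frac{z(0)^*}{z(0)}+\frac{i\kappa g^2\,G_{k0}(0)}{z(0)\,z(k\omega_m)},\qquad
w_k(\nu)=\frac{\kappa^2g^4J_\phi(\nu)\,\big|[G(\nu)G(0)]_{k0}\big|^2}{|z(0)|^2\,|z(\nu+k\omega_m)|^2}\quad(\nu>0).
\end{equation}

The terms $|r_k|^2$ are the Rayleigh line and the Raman overtones. The continua $w_k$ contain the bath-induced resonances. They arise from the poles of $G(\nu)$, which are the phonon-dressed polaritons including cavity loss. Each resonance is weighted by the bath density at its distance \emph{from the laser}, and not at a gap between dressed levels. By Result 1, any emission on the blue side of the laser at $T=0$ is nonlinear in the pump power, for all $d_0$, $\eta$ and $\gamma_m>0$.

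\section{Conclusions}

We have obtained the spontaneous resonant Raman spectrum of a molecule in a lossy cavity with two-sided bounds that converge for all couplings and temperatures. The error of a trial solution equals its residual, and the Raman yield obeys a maximum principle. At lowest order in the dephasing bath, the polariton asymmetry under resonant driving is $e^{-g/T}$. The GME does not reproduce this ratio, and it underestimates the yield at the full bath strength.

The spectra derived here are those linear in the laser power. Equation~\eqref{eq:R1} gives the order of the nonlinear correction, but we have not optimized its constant, and it does not certify spectra at the drive $\Omega=0.25g$ of Ref.~\onlinecite{Hughes}. At such drives, where two-photon fluorescence and vibrational pumping contribute, our only explicit constraint is Eq.~\eqref{eq:moment}.

\appendix*
\section{Construction of the scattering state and control of the driven system}

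The exciton decays only through the cavity, and the unbounded field $V$ can detune it arbitrarily far. There is therefore no uniform decay rate. We first find the decay rate for a bounded field, and then show that large fields are rare.

\subsection{Decay in a bounded field}

Let a pair of vectors $y=(y_c,y_x)$ obey
\begin{equation}
i\dot y_c=z(0)y_c+gy_x+f_c,\qquad
i\dot y_x=(\Delta_x+Z)y_x+g(1-2R)y_c+f_x,
\label{A:eq}
\end{equation}
where $Z(t)$ is self-adjoint with $\|Z\|\le v$ and $R(t)$ is an orthogonal projection. Put $w=\kappa+|\Delta_x-\Delta_c|+v$ and $F=\|f\|+2g\|Ry_x\|$. We claim that
\begin{equation}
\|y(t)\|\le\sqrt3\,e^{-t/\tau}\|y(0)\|+3\int_0^tdt'\,e^{-(t-t')/\tau}F(t'),\qquad
\tau=\frac{3(3g^2+w^2)}{g^2\kappa}.
\label{A:decay}
\end{equation}
The proof uses a modified norm, as in the theory of hypocoercivity~\cite{Villani}. From Eq.~\eqref{A:eq},
\begin{align*}
\frac d{dt}\|y\|^2&\le-\kappa\|y_c\|^2+2F\|y\|,\\
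\frac d{dt}{\rm Im}\braket{y_c|y_x}&\ge g\|y_x\|^2-g\|y_c\|^2-w\|y_c\|\|y_x\|-F\|y\|\\
&\ge\frac g2\|y_x\|^2-\Big(g+\frac{w^2}{2g}\Big)\|y_c\|^2-F\|y\|.
\end{align*}
Let $\zeta=2g\kappa/(3g^2+w^2)<1$ and $\mathcal E=\|y\|^2-\zeta\,{\rm Im}\braket{y_c|y_x}$. Then $\frac12\|y\|^2\le\mathcal E\le\frac32\|y\|^2$ and $\dot{\mathcal E}\le-\frac12\zeta g\|y\|^2+3F\|y\|$. Hence $d\sqrt{\mathcal E}/dt\le-\sqrt{\mathcal E}/\tau+3F/\sqrt2$, which gives Eq.~\eqref{A:decay}. From now on we use units with $g=1$.

\subsection{Probability of a large field}

Write the free field as $\xi(t)=e^{iLt}Ve^{-iLt}=\beta(t)+\beta^\dagger(t)$. Let $U(t)$ be the unitary propagator of the full problem, including the photon reservoir, in the interaction picture of the baths. Then
\begin{equation}
V(t)=U^\dagger(t)\xi(t)U(t)=\xi(t)+2\int_0^tdt'\,{\rm Im}\,C(t-t')\,P(t').
\label{A:V}
\end{equation}
Let $\mathcal G(t,t')$ be the propagator of Eq.~\eqref{A:eq} with $Z=\xi(t)$, $R=0$ and $f=0$. It is a contraction. On vectors with finitely many phonons, the Dyson series in $\xi$ of both propagators converge, since the $k$th term is bounded by $(Kt)^k/\sqrt{k!}$.

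Consider a vector $\chi$ obtained from the phonon vacuum by at most five factors $U$, $U^\dagger$ or $\mathcal G$, with contractions that do not act on the phonons between them. Commute $\beta(t)^k$ through to the vacuum, using $[\beta(t),\xi(t')]=C(t-t')$. Each commutator inserts an exciton projector, integrated against $C(t-t')$ along one of the propagators. Every integrand is a product of contractions, so $\|\beta(t)^k\chi\|\le(5\Lambda)^k$. Normal ordering now gives, for real $\mu$,
\[
\braket{\chi|e^{\mu\xi(t)}|\chi}=e^{\mu^2C(0)/2}\|e^{\mu\beta(t)}\chi\|^2\le e^{\mu^2C(0)/2+10\Lambda|\mu|}.
\]
Let $\xi^>=\xi\,1_{|\xi|>v}$, and define $V^>$ in the same way. The exponential Chebyshev inequality yields
\begin{equation}
\|\xi^>(t)\chi\|+\|\xi^>(t)^2\chi\|\le Ke^{-\alpha v^2},
\label{A:tail}
\end{equation}
uniformly in all the times involved. When $\chi$ contains at most four propagators, the same holds for $V^>(t)$, because $V^>(t)=U^\dagger\xi^>(t)U$. Below we always take $Z$ to be the field with its large part removed, and we put the large part into $f_x$.

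\subsection{The scattering state}

Define
\[
\chi(\theta)=\mathcal G(0,-\theta)\binom{\ket0}0=e^{-i\mathbf H\theta}\binom{\ket0}0,\qquad
\mathbf H=\begin{pmatrix}z(L)&1\\1&H_x\end{pmatrix}.
\]
Equations~\eqref{A:decay} and \eqref{A:tail} give $\|\chi(\theta)\|\le\sqrt3e^{-\theta/\tau}+K\tau e^{-\alpha v^2}$, with $\tau\le K(1+v^2)$. The choice $v^2=\sqrt\theta$ gives
\begin{equation}
\|\chi(\theta)\|\le Ke^{-\alpha\sqrt\theta}.
\label{A:empty}
\end{equation}
Commuting annihilation operators to the vacuum as before shows that
\[
\|\beta_{\nu_1}\cdots\beta_{\nu_k}\chi(\theta)\|^2\le\theta^{2k}\,W(\nu_1)\cdots W(\nu_k).
\]
By normal ordering, $\|\mathcal N^j\chi(\theta)\|$ therefore grows at most polynomially in $\theta$. Since $\|\mathcal N^j\chi\|^2\le\|\chi\|\,\|\mathcal N^{2j}\chi\|$, Eq.~\eqref{A:empty} makes it integrable. Thus
\begin{equation}
u=\binom{u_c}{u_x}=-i\int_0^\infty d\theta\,\chi(\theta)
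\label{A:u}
\end{equation}
has components in $\mathcal D$ and solves $\mathbf Hu=-\binom{\ket0}0$. The second row reads $u_c=-H_xu_x$, and the first then reads $\Min u_x=\ket0$. So $x_*=u_x$, and $\psi=\ket0-i\kappa u_c$.

For the convergence rate, let $N$ be the phonon number. The same commutator bound gives $\braket{\chi|2^N|\chi}\le e^{C(0)\theta^2}$, so $\|1_{N>n}\chi(\theta)\|\le e^{-\alpha n}$ when $C(0)\theta^2\le n/2$. For larger $\theta$ we use Eq.~\eqref{A:empty}. The interpolation inequality above then gives
\[
\|(1+\mathcal N)^2\,1_{N>n}\,x_*\|\le Ke^{-\alpha n^{1/4}}.
\]
Since $\|\Min x\|\le K\|(1+\mathcal N)^2x\|$, the trial vector $1_{N\le n}x_*$ has the residual stated in Result 2.

For Eq.~\eqref{eq:blue} at $T>0$, we use the Kubo-Martin-Schwinger condition in the following form~\cite{Bratteli}: $\|e^{-L/2T}B\ket0\|=\|B^\dagger\ket0\|$ for every bounded operator $B$ in the algebra generated by the fields $\xi(t)$. Take $B=\mathcal G_{cc}(0,-\theta)$. Complex conjugation maps $\mathbf H$ to $\mathbf H^\dagger$, so $\|B^\dagger\ket0\|=\|\chi_c(\theta)\|$. Therefore
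\[
\|e^{-L/2T}\psi\|\le1+\kappa\int_0^\infty d\theta\,\|\chi(\theta)\|<\infty,
\]
and Chebyshev's inequality gives Eq.~\eqref{eq:blue}. At $T=0$ only modes with $\nu>0$ are excited.

\subsection{The driven spectrum}

It suffices to prove Eq.~\eqref{eq:R1} for small $\Omega$. Let $\Pi$ project on the states with no photons and an unexcited molecule. We identify its range with the phonon space. The pair $u(t)=e^{iLt}u$ solves Eq.~\eqref{A:eq} with $Z=\xi(t)$, $R=0$ and $f=(\Psi,0)$.

The vectors $\xi^>(t')u(t)$ and $V^>(t')u(t)$ have norm at most $Ke^{-\alpha v^2}$. To see this, apply $\|\xi^>\chi\|^2\le\|\chi\|\,\|(\xi^>)^2\chi\|$, or its analog for $V^>$, under the integral in Eq.~\eqref{A:u}. Now choose $v^2=K\ln(1/\Omega)$ with $K$ so large that all such tail terms are below $\Omega^4$. Then $\tau\le K\ln(1/\Omega)$.

\emph{Step 1: the molecule is rarely excited.} Let $\chi$ be a phonon vector with $\sup_t\|V^>(t)\chi\|\le\Omega^4$. The pair $(a(t)\chi,\sigma^-(t)\chi)$ starts from zero and obeys Eq.~\eqref{A:eq} with $R=P(t)$ and $f=(\Omega\chi,V^>\sigma^-\chi)$. We have $P\sigma^-=0$, and $V(t)$ commutes with $\sigma^-(t)$. Equation~\eqref{A:decay} therefore gives
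\begin{equation}
\|P(t)\chi\|=\|\sigma^-(t)\chi\|\le3\tau\big(\Omega\|\chi\|+\Omega^4\big)\qquad\text{for all }t\ge0.
\label{A:pop}
\end{equation}
This applies to $\Psi$, and to $u_c(t')$ and $u_x(t')$ for every $t'$.

\emph{Step 2: the error is of second order.} Put $e(t)=(A,X)-\Omega u(t)$. By Eq.~\eqref{eq:AX}, $e$ obeys Eq.~\eqref{A:eq} with $R=P(t)$, $f_c=0$ and
\[
f_x=\Omega\big[(V-\xi)u_x-2Pu_c\big]+V^>e_x,\qquad Pe_x=-\Omega Pu_x .
\]
Equations~\eqref{A:V} and \eqref{A:pop} give $F\le K\tau\Omega^2$. Hence
\begin{equation}
\limsup_{t\to\infty}\|e(t)\|\le K\tau^2\Omega^2 .
\label{A:e}
\end{equation}

\emph{Step 3: its projection is of third order.} Since $\Pi$ commutes with $\xi(t)$, the pair $\Pi e$ obeys Eq.~\eqref{A:eq} with the free field, $R=0$, $f_c=0$ and
\[
f_x=\Pi\big[(V-\xi)X-2PA\big]+\xi^>\Pi e_x .
\]
The last term is $O(\Omega^4)$ by Eq.~\eqref{A:tail}. In the first term, insert Eq.~\eqref{A:V} and
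\[
A(t)=-i\int_0^tdt'\,e^{-iz(0)(t-t')}[X(t')+\Omega\Psi].
\]
The result is a superposition, of bounded total weight, of vectors $\chi=\Pi P(t'')\phi$ with $\phi=X(t')$ or $\phi=\Omega\Psi$. The weight of the times $t'<t/2$ vanishes as $t\to\infty$. For large $t'$, Steps 1 and 2 give $\|\sigma^-(t'')\phi\|\le K\tau^2\Omega^2$ for all $t''$. Each $\chi$ is a phonon vector containing at most four propagators, so Eq.~\eqref{A:pop} applies to it:
\[
\|\chi\|^2=\braket{\sigma^-(t'')\chi|\sigma^-(t'')\phi}\le K\tau^3\Omega^2\big(\Omega\|\chi\|+\Omega^4\big).
\]
Thus $\|\chi\|\le K\tau^3\Omega^3$, and Eq.~\eqref{A:decay} gives
\begin{equation}
\limsup_{t\to\infty}\|\Pi e(t)\|\le K\tau^4\Omega^3 .
\label{A:Pe}
\end{equation}

\emph{Step 4: from fields to spectra.} The output is $o(t)=e^{iLt}\psi-i\kappa e_c(t)/\Omega$. Its parts $\Pi o$ and $(1-\Pi)o$ lie in orthogonal subspaces, so after passing to a subsequence their spectra add: $p_\Omega=p'+p''$. By Eq.~\eqref{A:e}, the total weight of $p''$ is at most $K\tau^4\Omega^2$.

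Now pass $\Pi o(t)$ and $e^{iLt}\psi$ through a filter whose transmission $\Phi(\nu)$ is smooth, compactly supported and lies in $[0,1]$. The mean squares of the filtered signals are $\int\Phi^2dp'$ and $\int\Phi^2dp$. By Plancherel's theorem, the filter does not increase the mean square of the difference of the two signals. The triangle inequality and Eq.~\eqref{A:Pe} then give
\[
\Big|\Big(\int\Phi^2dp'\Big)^{1/2}-\Big(\int\Phi^2dp\Big)^{1/2}\Big|\le K\tau^4\Omega^2 ,
\]
with a bound that does not depend on the filter. Letting $\Phi\to1_E$ in $L^2(p+p')$ gives $|p'(E)-p(E)|\le K\tau^4\Omega^2$. Together with the bound on $p''$ and $\tau\le K\ln(1/\Omega)$, this proves Eq.~\eqref{eq:R1}.

\begin{thebibliography}{99}
\bibitem{Chikkaraddy} R. Chikkaraddy \emph{et al.}, Nature \textbf{535}, 127 (2016).
\bibitem{Roelli} P. Roelli, C. Galland, N. Piro, and T. J. Kippenberg, Nat. Nanotechnol. \textbf{11}, 164 (2016).
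\bibitem{Schmidt} M. K. Schmidt, R. Esteban, A. Gonz\'alez-Tudela, G. Giedke, and J. Aizpurua, ACS Nano \textbf{10}, 6291 (2016).
\bibitem{Neuman2019} T. Neuman, R. Esteban, G. Giedke, M. K. Schmidt, and J. Aizpurua, Phys. Rev. A \textbf{100}, 043422 (2019).
\bibitem{Neuman2020} T. Neuman, J. Aizpurua, and R. Esteban, Nanophotonics \textbf{9}, 295 (2020).
\bibitem{Martinez} M. \'A. Mart\'inez-Garc\'ia, J. Feist, and D. Mart\'in-Cano, arXiv:2608.03307.
\bibitem{Hughes} S. Hughes, A. Settineri, S. Savasta, and F. Nori, Phys. Rev. B \textbf{104}, 045431 (2021); arXiv:2103.08670.
\bibitem{Settineri} A. Settineri \emph{et al.}, Phys. Rev. A \textbf{98}, 053834 (2018).
\bibitem{Akbari} K. Akbari and S. Hughes, arXiv:2608.14966; K. Akbari, F. Nori, and S. Hughes, arXiv:2606.31108.
\bibitem{Talkner} P. Talkner, Ann. Phys. (N.Y.) \textbf{167}, 390 (1986).
\bibitem{Ford} G. W. Ford and R. F. O'Connell, Phys. Rev. Lett. \textbf{77}, 798 (1996).
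\bibitem{McCutcheon} D. P. S. McCutcheon, Phys. Rev. A \textbf{93}, 022119 (2016).
\bibitem{Bundgaard2026} M. Bundgaard-Nielsen and J. Iles-Smith, arXiv:2604.13541.
\bibitem{Ying} W. Ying, M. Galperin, and A. Nitzan, arXiv:2610.20912.
\bibitem{Liu} D. Liu, M. Sun, L. Chen, and H. Shen, arXiv:2608.16505.
\bibitem{Morreau} A. Morreau and E. A. Muljarov, arXiv:1807.10977.
\bibitem{Bundgaard2021} M. Bundgaard-Nielsen, J. M{\o}rk, and E. V. Denning, arXiv:2103.14327.
\bibitem{Garbellini} M. Garbellini, K. Mickiewicz, V. Link, A. Eisfeld, and W. T. Strunz, arXiv:2603.04970.
\bibitem{Pulse} \emph{Exact quantum-pulse scattering and time-delayed feedback for quantum emitters with non-Markovian phonon baths}, arXiv:2612.22697.
\bibitem{Mascherpa} F. Mascherpa, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. \textbf{118}, 100401 (2017).
\bibitem{Trivedi} R. Trivedi, D. Malz, and J. I. Cirac, Phys. Rev. Lett. \textbf{127}, 250404 (2021).
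\bibitem{Agerskov} J. Agerskov and F. Nathan, arXiv:2603.04504.
\bibitem{Liao} J.-Q. Liao, H. K. Cheung, and C. K. Law, Phys. Rev. A \textbf{85}, 025803 (2012).
\bibitem{Das} S. Das, A. Khan, E. Darsheshdar, F. Albarelli, and A. Datta, arXiv:2512.14964.
\bibitem{Kato} T. Kato, Prog. Theor. Phys. \textbf{6}, 394 (1951).
\bibitem{Lawrence} S. Lawrence and Y. Yamauchi, arXiv:2605.17139.
\bibitem{Gardiner} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\bibitem{Araki} H. Araki and E. J. Woods, J. Math. Phys. \textbf{4}, 637 (1963).
\bibitem{Tamascelli} D. Tamascelli, A. Smirne, J. Lim, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. \textbf{123}, 090402 (2019).
\bibitem{KH} H. A. Kramers and W. Heisenberg, Z. Phys. \textbf{31}, 681 (1925).
\bibitem{Garg} A. Garg, J. N. Onuchic, and V. Ambegaokar, J. Chem. Phys. \textbf{83}, 4491 (1985).
\bibitem{Ciuchi} S. Ciuchi, F. de Pasquale, S. Fratini, and D. Feinberg, Phys. Rev. B \textbf{56}, 4494 (1997).
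\bibitem{Villani} C. Villani, \emph{Hypocoercivity}, Mem. Am. Math. Soc. \textbf{202}, No.~950 (2009).
\bibitem{Bratteli} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed. (Springer, Berlin, 1997), Sec.~5.3.
\end{thebibliography}

\end{document}
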